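# Quantum graphs with shrinking edges: arbitrary rates and no non-resonance condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko, Latushkin and Sukhtaiev proved that a Schrödinger operator on a metric graph with shrinking edges converges to an operator on the reduced graph, provided its vertex conditions are non-resonant. We remove this hypothesis. For all self-adjoint vertex conditions, and uniformly in the ratios of the short lengths, the operator is approximated at a sharp rate by the direct sum of their operator and an explicit matrix. We deduce a necessary and sufficient condition for convergence and a description of all possible limits. We also determine the order of every eigenvalue escaping to $-\infty$, for any number of length scales.

## 1. Setting and previous results

Let $\Gamma$ be a metric graph with finite edge set $E$ and edges $[0,\ell_e]$. Sobolev spaces are understood edgewise, and inner products are linear in the first argument. For $f\in H^2(\Gamma)$ put
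$$F=(f_e(0),f_e(\ell_e))_{e\in E},\qquad F'=(f_e'(0),-f_e'(\ell_e))_{e\in E}.$$
Self-adjoint vertex conditions correspond to Lagrangian subspaces for Green's boundary form. By [BK, Thm 1.4.4], these are the spaces
$$\mathcal L=\{(F,F'):\ F\in Y,\ F'-\Lambda F\perp Y\},\tag{1}$$
where $Y\subset\mathbb C^{2|E|}$ is a subspace and $\Lambda$ is Hermitian on $Y$.

Fix $\mathcal L$. Let $H=-d^2/dx^2+q$ with these conditions, where $q$ is real and $\|q\|_\infty\le Q$. Its quadratic form is $\|f'\|^2+\langle qf,f\rangle+\langle\Lambda F,F\rangle$ on $\{f\in H^1(\Gamma):F\in Y\}$. Eigenvalues $\lambda_1\le\lambda_2\le\cdots$ are counted with multiplicity.

Split $E$ into *long* edges $E_+$, with lengths in a fixed interval $[\ell_*,\ell^*]\subset(0,\infty)$, and *short* edges $E_0$. Write $\Gamma_+,\Gamma_0$ for the two parts, and set
$$n=|E_0|,\qquad \varepsilon=\max_{e\in E_0}\ell_e.$$
**Nothing is assumed about the ratios of the short lengths.** Constants, including those in $O(\cdot)$ and in two-sided bounds $\asymp$, depend only on $\mathcal L,E_0,Q,\ell_*,\ell^*$ and the parameters fixed in each statement.

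We write boundary data as $(\phi,p,y)$. Here $\phi$ collects the data on long edges, while $p=(a,b)$ and $y=(y_1,y_2)$ in $\mathbb C^{2n}$ are the means and jumps on short edges:
$$a_e=\tfrac12\big(f_e(0)+f_e(\ell_e)\big),\qquad b_e=\tfrac12\big(f'_e(0)+f'_e(\ell_e)\big),$$
$$y_{1,e}=f_e'(0)-f_e'(\ell_e),\qquad y_{2,e}=f_e(\ell_e)-f_e(0).$$
Define the length-independent spaces
$$\widetilde{\mathcal L}=\{\phi:(\phi,p,0)\in\mathcal L\text{ for some }p\},$$
$$R=\{p:(0,p,0)\in\mathcal L\},\qquad X=\{a:(a,b)\in R\text{ for some }b\}.$$
The space $\widetilde{\mathcal L}$ is Lagrangian [BLS, Thm 3.1]. It therefore defines a self-adjoint operator $H_+=-d^2/dx^2+q$ on $\Gamma_+$. The non-resonance condition [BLS, Condition 3.2] reads
$$X=\{0\}.\tag{NR}$$

### Best previous results

* Under (NR), Berkolaiko, Latushkin and Sukhtaiev [BLS, Thms 3.5, 3.6] prove convergence of resolvents and spectra to those of the reduced graph. Their proof gives a resolvent error $O(\varepsilon^{1/2})$ from the short edges. They prove that (NR) is necessary when $\Lambda=0$ and $q=0$.
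* Borisov [Bo1, Bo2] proves analyticity of resolvents and eigenvalues when a small subgraph is scaled by one parameter, under a non-resonance assumption of his own. Cacciapuoti [Ca] treats a related model in which the operator on the small subgraph is rescaled with it.
* Berkolaiko and Colin de Verdière [BC] prove that (NR) is necessary when $q=0$ and *all* edges shrink at the *same* rate. They state the general question of necessity as an open problem.
* Berkolaiko, Borisov and King [BBK] analyse one short edge attached to one long edge, including the resonant cases.
* Berkolaiko, Borisov, King and Royer [BBKR] treat the Laplacian on a core with lengths $\varepsilon r_e$ attached to half-lines. They show that eigenvalues escape to $-\infty$ only at the rates $\varepsilon^{-1}$ and $\varepsilon^{-2/3}$, and find the counts and leading coefficients. General variational bounds on negative eigenvalues are in [Hu].

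The results below hold for every graph, every fixed $\mathcal L$, every bounded potential and all relative rates. We do not treat the parameter-dependent vertex conditions and singular coefficients allowed in [Bo1], or the meromorphy of escaping branches proved in [BBKR].

## 2. New results

Regard $X$ as a space of edgewise constant functions in $L^2(\Gamma_0)$. Let $\bar q_e$ be the mean of $q$ on $e$. Define a self-adjoint operator $A$ on $X$ by
$$\langle Aa,a\rangle_{L^2(\Gamma_0)}=\sum_{e\in E_0}\ell_e\bar q_e|a_e|^2-\min\Big\{\sum_{e\in E_0}\ell_e|b_e|^2:\ (a,b)\in R\Big\}.\tag{2}$$
Note that $A\le Q$. The expression $-\sum\ell_e|b_e|^2$ already appears in [BC], in the computation of the sign of their "exotic" eigenvalues. Let $\mathcal R_A(z)$ denote $(A-z)^{-1}$, extended by zero to $L^2(\Gamma_0)\ominus X$.

Let $I=(-\frac12,\frac12)$. Define a unitary map $U:L^2(\Gamma_0)\to L^2(I)^n$ and potential profiles $V_e$ by
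$$(Uf)_e(\tau)=\ell_e^{1/2}f_e\big(\ell_e(\tau+\tfrac12)\big),\qquad V_e(\tau)=q_e\big(\ell_e(\tau+\tfrac12)\big).$$

**Theorem 1 (resolvent).** *Let $\Omega\subset\mathbb C\setminus(-\infty,Q]$ be compact and let $\delta>0$. There is $\varepsilon_0>0$ such that the following holds for all $z\in\Omega$ with $\operatorname{dist}(z,\operatorname{spec}H_+)\ge\delta$.*

*(a) If $\varepsilon\le\varepsilon_0$, then $z\notin\operatorname{spec}H$, and in operator norm on $L^2(\Gamma_+)\oplus L^2(\Gamma_0)$,*
$$(H-z)^{-1}=\begin{pmatrix}(H_+-z)^{-1}+O(\varepsilon)&O(\varepsilon^{1/2})\\ O(\varepsilon^{1/2})&\mathcal R_A(z)+O(\varepsilon)\end{pmatrix}.\tag{3}$$

*(b) Fix $H_+$ and the $V_e$. For $e\in E_0$ let $\ell_e=s_e(t)^2$, where $s_e$ is real-analytic near $0$, $s_e(0)=0$, and $s_e(t)>0$ for $t>0$. Then $(1\oplus U)(H-z)^{-1}(1\oplus U^*)$ extends holomorphically to $t=0$.*

To state the eigenvalue estimate, introduce for each edge the *even* and *odd modes*
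$$e^\pm=2^{-1/2}(1,\pm1),$$
placed in the two coordinates of $e$. The modes form an orthonormal basis of $\mathbb C^{2|E|}$. Put $Y_0=Y\cap\operatorname{span}\{e^+:e\in E_0\}$ and
$$\nu=n_{\le0}(\Lambda|_{Y_0})-\dim X,$$
where $n_{\le0}$ counts the non-positive eigenvalues of the restricted form. Lemma 7 shows that $\nu\ge0$. Let $M=H_+\oplus A$, acting in $L^2(\Gamma_+)\oplus X$.

**Theorem 2 (eigenvalues).** *Fix $T>0$ and let $\varepsilon$ be sufficiently small. The lowest $\nu$ eigenvalues of $H$ are at most $-c\varepsilon^{-2/3}$. If $k\ge1$ and either $\lambda_{\nu+k}(H)$ or $\lambda_k(M)$ lies in $[-T,T]$, then*
$$|\lambda_{\nu+k}(H)-\lambda_k(M)|\le\frac{C\varepsilon}{d_k+\varepsilon^{1/2}},\tag{4}$$
*where*
$$d_k=\min\Big(1,\ \max\big\{\operatorname{dist}(\lambda_k(M),\operatorname{spec}H_+),\ \operatorname{dist}(\lambda_k(M),\operatorname{spec}A)\big\}\Big).$$
*In particular, under (NR) we have $d_k=1$ and the error is $O(\varepsilon)$.*

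Section 7 shows that the rate $\varepsilon^{1/2}$ in (3) and both extreme rates in (4) are sharp.

### The pattern of the vertex conditions

An ordering $e_1,\dots,e_{|E|}$ of the edges induces the ordering of modes
$$e_1^+<\dots<e_{|E|}^+<e_{|E|}^-<\dots<e_1^-.\tag{5}$$
A basis $(\psi_j)$ of $\mathbb C^{2|E|}$, indexed by the modes, is *triangular* if each $\psi_j$ is a combination of modes $\le j$.

Lemma 5 constructs by elimination a triangular basis and a set $J$ with two properties. First, $(\psi_j)_{j\in J}$ is a basis of $Y$. Second, in this basis the form $\Lambda$ is a direct sum of blocks
$$(1),\qquad(-1),\qquad(0),\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{6}$$
Thus $J$ is partitioned into positive, negative and null *singletons* and into *pairs*. We fix one such partition for each ordering and call it the *pattern*. It depends on the lengths only through the choice of ordering.

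Order the edges by non-decreasing length, and assign rates to three kinds of blocks $\beta$:

| Block $\beta$ | Rate $\rho_\beta$ |
|---|---|
| negative singleton $\{e^+\}$ | $\ell_e^{-1}$ |
| pair $\{e^+,e'^+\}$, with $e$ before $e'$ | $\max\{\ell_e^{-2/3},(\ell_e\ell_{e'})^{-1/2}\}$ |
| pair $\{e^+,e'^-\}$, with $e=e'$ allowed | $\min\{\ell_e^{-2/3},\ell_{e'}/\ell_e\}$ |

List these rates as $\rho_1\ge\rho_2\ge\cdots$, followed by zeros.

**Theorem 3 (escaping eigenvalues).**

*(a) There is $C=C(\mathcal L,Q)$ such that for all $\ell\in(0,\infty)^E$ and all $k$,*
$$C^{-1}\max(1,\rho_k)\le\max(1,-\lambda_k(H))\le C\max(1,\rho_k).$$

*(b) Let $\ell_e=r_et^{\alpha_e}$ with $r_e>0$ and $\alpha_e\ge0$, and let $t\downarrow0$. If $\rho_k\asymp t^{-2\sigma}$ with $\sigma>0$, then $t^{2\sigma}\lambda_k(H)\to-\theta_k^2$, where $\theta_k\in(0,\infty)$ is given by the finite-dimensional formula (14).*

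### Convergence

Call a sequence of lengths and potentials *admissible* if $\varepsilon\to0$, the long lengths converge, and the rescaled potentials on the long edges converge uniformly. This is the setting of [BLS]. Let $\widetilde H$ be the operator with the limiting long edges, the limiting potential and the conditions $\widetilde{\mathcal L}$. Let $\mathcal J$ be unitary rescaling of the long edges followed by extension by zero.

Call a block *resonant* if it is a null singleton $\{e^+\}$ with $e\in E_0$, or a pair $\{e^+,e'^-\}$ with $e,e'\in E_0$. Put
$$\omega(\ell)=\inf\left\{\frac{\sum_{E_0}\ell_e|b_e|^2}{\sum_{E_0}\ell_e|a_e|^2}:\ (a,b)\in R,\ a\ne0\right\},\qquad\inf\emptyset=\infty.$$

**Theorem 4 (convergence and all limits).**

*(a) Along an admissible sequence, the following are equivalent.*

1. *$\|(H-z)^{-1}-\mathcal J(\widetilde H-z)^{-1}\mathcal J^*\|\to0$ for all non-real $z$.*
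2. *In each bounded interval with endpoints outside $\operatorname{spec}\widetilde H$, the operator $H$ eventually has as many eigenvalues as $\widetilde H$.*
3. *$\omega(\ell)\to\infty$.*

*If the ordering by length is constant along the sequence, they are also equivalent to:*

4. *There is no resonant singleton, and $\ell_e/\ell_{e'}\to0$ for each resonant pair $\{e^+,e'^-\}$.*

*(b) Condition (NR) is equivalent to convergence along all admissible sequences. It is also equivalent to convergence along any one admissible sequence whose short lengths are mutually comparable.*

*(c) Convergence holds along some admissible sequence if and only if some ordering, with the short edges first, has no resonant singleton and has $e$ strictly before $e'$ in each resonant pair $\{e^+,e'^-\}$.*

*(d) Every admissible sequence has a subsequence along which all $\bar q_e$ converge and all ratios of short lengths converge in $[0,\infty]$. Along such a sequence, let $E^1,\dots,E^N$ be the classes of mutually comparable short edges, from shortest to longest. Put*
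$$\hat\ell_e=\lim\frac{\ell_e}{\max_{e'\in E^i}\ell_{e'}}\quad(e\in E^i),\qquad R^i=\{p|_{E^i}:\ p\in R,\ p=0\text{ on }E^{i+1}\cup\dots\cup E^N\}.$$
*Define $A^i$ by (2) from the data $(E^i,R^i,\hat\ell,\lim\bar q)$. After unitary rescaling of all edges to fixed lengths,*
$$(H-z)^{-1}\to(\widetilde H-z)^{-1}\oplus\mathcal R_{A^1}(z)\oplus\dots\oplus\mathcal R_{A^N}(z)$$
*in norm, for all non-real $z$.*

Statements 1 and 2 are the resolvent and spectral convergence of [BLS, Thms 3.5, 3.6]. So Theorem 4 settles, for condition (NR), the necessity problem raised in [BC].

## 3. Proof of Theorem 1

The idea is to write the resolvent equation so that the ratios of the short lengths enter only through an orthogonal projection.

### Step 1. A normal form for the vertex conditions

Represent $\widetilde{\mathcal L}$ as in (1) by $(\widetilde Y,\widetilde\Lambda)$, and let $\Pi$ be the orthogonal projection onto $\widetilde Y$. For $\phi=(F_+,F_+')$ use the coordinates
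$$u=\Pi F_+'-\widetilde\Lambda\Pi F_+-(1-\Pi)F_+,\qquad v=\Pi F_++(1-\Pi)F_+'.$$
Then $\widetilde{\mathcal L}=\{u=0\}$. By direct expansion, Green's form $\langle F',\hat F\rangle-\langle F,\hat F'\rangle$ on the whole graph equals
$$\langle(u,y),(\hat v,\hat p)\rangle-\langle(v,p),(\hat u,\hat y)\rangle.$$

Let $\mathcal K$ be the set of $(v,p)$ that occur in $\mathcal L$ together with $(u,y)=0$. By the definition of $\widetilde{\mathcal L}$, every $v$ occurs. Hence
$$\mathcal K=\{(v,p):p-Gv\in R\}$$
for some linear map $G$, and so
$$\mathcal K^\perp=\{(u,y):y\perp R,\ u+G^*y=0\}.$$

Now apply (1) in the new coordinates. It shows that $\mathcal L$ is given by $(u,y)\in\mathcal K^\perp$ and $(v,p)-B_1(u,y)\in\mathcal K$, for some linear map $B_1$. On $\mathcal K^\perp$, the vector $u$ is determined by $y$. Therefore $\mathcal L$ is given by
$$u+G^*y=0,\qquad y\perp R,\qquad p-Gv-By\in R,\tag{7}$$
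with matrices $G,B$ independent of the lengths.

### Step 2. Rescaling

Let $L=\operatorname{diag}(\ell_e)_{e\in E_0}$ and $S=L^{1/2}\oplus L^{1/2}$, so that $\|S\|=\varepsilon^{1/2}$. For $f=(f_+,f_0)\in H^2(\Gamma)$ put
$$\xi=(\xi_1,\xi_2)=Sp,\qquad\eta=S^{-1}y,\qquad g=U(-f_0'').$$
Let $W$ be the inverse of $-d^2/d\tau^2$ on $I$ with antiperiodic boundary conditions. The function $f_e-a_e-b_e(x-\ell_e/2)$ satisfies antiperiodic conditions on $e$. Hence $f_0\mapsto(g,\xi)$ is a bijection from $H^2(\Gamma_0)$ onto $L^2(I)^n\oplus\mathbb C^{2n}$, and
$$Uf_0=\xi_1+\tau L\xi_2+L^2Wg,\qquad\eta=\Big(\int_Ig,\ \ \xi_2+L\int_I\tau g\Big).\tag{8}$$
The last component comes from the identity $\int_0^{\ell_e}(x-\ell_e/2)f_e''\,dx=\ell_eb_e-y_{2,e}$.

Let $P$ be the orthogonal projection onto $SR$. The last two conditions in (7) become
$$P\eta=0,\qquad(1-P)(\xi-SGv-SBS\eta)=0.$$
Thus "$f\in\operatorname{dom}H$ and $(H-z)f=h$" is equivalent to the system
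$$\begin{aligned}
-f_+''+(q-z)f_+&=h_+,\\
u+G^*S\eta&=0,\\
g+(V-z)(\xi_1+\tau L\xi_2+L^2Wg)&=Uh_0,\\
P\eta+(1-P)(\xi-SGv-SBS\eta)&=0,
\end{aligned}$$
with $\eta$ given by (8). The left sides define a bounded operator
$$\mathcal T:\ H^2(\Gamma_+)\oplus\big(L^2(I)^n\oplus\mathbb C^{2n}\big)\to\big(L^2(\Gamma_+)\oplus\mathbb C^{2|E_+|}\big)\oplus\big(L^2(I)^n\oplus\mathbb C^{2n}\big).$$
Since $|u|+|v|\le C\|f_+\|_{H^2}$, it has the block form
$$\mathcal T=\begin{pmatrix}\mathcal T_+&O(\varepsilon^{1/2})\\O(\varepsilon^{1/2})&\mathcal T_0+O(\varepsilon)\end{pmatrix},\tag{9}$$
where
$$\mathcal T_+f_+=\big(-f_+''+(q-z)f_+,\ u\big),$$
$$\mathcal T_0(g,\xi)=\Big(g+(V-z)\xi_1,\ \ P\big(\textstyle\int_Ig,\ \xi_2\big)+(1-P)\xi\Big).$$

### Step 3. Uniform invertibility

The long lengths lie in $[\ell_*,\ell^*]$, so any prescribed value of $u$ is attained by a function of $H^2$ norm at most $C|u|$. Also, $(H_+-z)^{-1}$ has norm at most $1/\delta$ on $L^2$. By the differential equation, it is uniformly bounded from $L^2$ to $H^2$. Hence $\mathcal T_+$ is invertible, with
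$$\|\mathcal T_+^{-1}\|\le C,\qquad\mathcal T_+^{-1}(h_+,0)=(H_+-z)^{-1}h_+.$$

Put $\mathsf m=\operatorname{diag}(z-\bar q_e)\oplus1$. The equation $\mathcal T_0(g,\xi)=(\varphi,\zeta)$ is equivalent to
$$g=\varphi+(z-V)\xi_1,\qquad(1-P)\xi=(1-P)\zeta,\qquad P\mathsf m\xi=P\big(\zeta-(\textstyle\int_I\varphi,0)\big).$$

The numerical range of $\mathsf m$ lies in the convex hull of $1$, $z-Q$ and $z+Q$. This hull does not contain $0$. Indeed, for non-real $z$ its only real point is $1$, and for $z>Q$ it consists of positive numbers. By compactness of $\Omega$,
$$|\langle\mathsf m\xi,\xi\rangle|\ge c|\xi|^2.$$
Consequently $P\mathsf mP$ has an inverse of norm at most $1/c$ on $\operatorname{ran}P$, for *every* orthogonal projection $P$. So $\mathcal T_0$ is invertible and $\|\mathcal T_0^{-1}\|\le C$, independently of the ratios of the lengths.

Let $\mathcal D=\mathcal T_+\oplus\mathcal T_0$, and let $\mathcal O$ be the off-diagonal part of (9). For small $\varepsilon$, the Neumann series shows that $\mathcal T$ is invertible and
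$$\mathcal T^{-1}=\mathcal D^{-1}-\mathcal D^{-1}\mathcal O\mathcal D^{-1}+O(\varepsilon).\tag{10}$$
The middle term is off-diagonal and is $O(\varepsilon^{1/2})$. In particular, $z\notin\operatorname{spec}H$.

### Step 4. The leading term

Let $(g,\xi)=\mathcal T_0^{-1}(Uh_0,0)$. Then $\xi=S(a,b)$ with $(a,b)\in R$, and
$$\sum_e\ell_e(\bar q_e-z)a_e\overline{a'_e}-\sum_e\ell_eb_e\overline{b'_e}=\langle h_0,a'\rangle_{L^2(\Gamma_0)}\quad\text{for all }(a',b')\in R.$$
Taking $a'=0$ shows that $b$ is the minimizer in (2). The identity then says that $a=\mathcal R_A(z)h_0$. Thus
$$U\mathcal R_A(z)h_0=\xi_1,\qquad\xi=-(P\mathsf mP+1-P)^{-1}P\big(\textstyle\int_IUh_0,\ 0\big).\tag{11}$$
By (8), the map $(g,\xi)\mapsto Uf_0-\xi_1$ has norm $O(\varepsilon)$. Together with (10) and (11), this proves (3).

### Step 5. Analyticity

Let the columns of $Z_0$ form a basis of $R$, and put $Z=S(t)Z_0$. For $t>0$ we have $P(t)=Z(Z^*Z)^{-1}Z^*$, with $P=0$ if $R=\{0\}$. The entries of $P(t)$ extend meromorphically to $t=0$. They are bounded for $t>0$, so they have no pole there.

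Thus $P(t)$ and $\mathcal T(t)$ are holomorphic near $0$. Since $P(0)$ is an orthogonal projection, Step 3 shows that $\mathcal T(0)$ is invertible. Hence $\mathcal T(t)^{-1}$ is holomorphic near $0$, and (8) gives (b). ∎

## 4. The pattern and the proof of Theorem 3

The first lemma is the normal form of a Hermitian form under triangular congruence. Results of this kind are known in linear algebra (cf. [Sz]); we include a proof.

**Lemma 5.** *For each ordering there are a triangular basis $(\psi_j)$ and a set $J$ such that $(\psi_j)_{j\in J}$ is a basis of $Y$ in which $\Lambda$ is a direct sum of the blocks (6).*

*Proof.* Let $\mathcal V_j$ be the span of the modes $\le j$. Let $J$ be the set of $j$ at which $\dim(Y\cap\mathcal V_j)$ increases. For $j\in J$ choose $\psi_j\in(Y\cap\mathcal V_j)\setminus\mathcal V_{j-1}$. For $j\notin J$ let $\psi_j$ be the mode $j$ itself.

Write $[\cdot,\cdot]=\langle\Lambda\,\cdot,\cdot\rangle$. Let $i$ be the least index of $J$ not yet assigned to a block. In the following three cases, only unassigned indices are considered.

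* Suppose $[\psi_i,\psi_i]\ne0$. Normalize it to $\pm1$, and subtract multiples of $\psi_i$ from the other vectors to make them $\Lambda$-orthogonal to $\psi_i$. This gives a positive or negative singleton.
* Suppose $[\psi_k,\psi_i]=0$ for all $k$. Then $\{i\}$ is a null singleton.
* Otherwise, let $j>i$ be least with $[\psi_j,\psi_i]\ne0$. Scale $\psi_j$ so that this number is $1$, and then subtract $\frac12[\psi_j,\psi_j]\psi_i$ from $\psi_j$. This gives a pair $\{i,j\}$. Replace each other $\psi_k$ by
$$\psi_k-[\psi_k,\psi_j]\psi_i-[\psi_k,\psi_i]\psi_j.$$
The last coefficient vanishes for $k<j$, by the choice of $j$.

Each case preserves triangularity and makes the remaining vectors $\Lambda$-orthogonal to the new block. Repeat until $J$ is exhausted. ∎

**Lemma 6.** *Let $\Psi$ be an invertible upper triangular matrix. There is $C_0=C_0(\Psi)$ such that, for all $x$ and all weights $0<w_1\le w_2\le\cdots$,*
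$$C_0^{-1}\sum w_j|x_j|^2\le\sum w_j|(\Psi x)_j|^2\le C_0\sum w_j|x_j|^2.$$

*Proof.* Conjugation by $\operatorname{diag}(w_j^{1/2})$ multiplies the $(i,j)$ entry of a matrix by $(w_i/w_j)^{1/2}$. This factor is at most $1$ for $i\le j$. So the conjugates of $\Psi$ and $\Psi^{-1}$ are bounded independently of $w$. ∎

### Proof of Theorem 3(a)

The potential moves each eigenvalue by at most $Q$, so in both parts we may take $q=0$. For $\kappa>0$ let $\mathcal N(\kappa)$ be the number of eigenvalues of $H$ below $-\kappa^2$.

We use the standard Dirichlet-to-Neumann reduction, as in [BBKR]. The form domain is the direct sum of the functions with $F=0$ and the solutions of $f''=\kappa^2f$ with $F\in Y$. These two spaces are orthogonal for the form of $H+\kappa^2$, and that form is positive on the first. For a solution,
$$\|f'\|^2+\kappa^2\|f\|^2=D_\kappa[F]:=\sum_jw_j|F_j|^2,$$
where the $F_j$ are the coordinates of $F$ in the basis of modes and
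$$w_{e^+}=\kappa\tanh\frac{\kappa\ell_e}2,\qquad w_{e^-}=\kappa\coth\frac{\kappa\ell_e}2.$$
Hence $\mathcal N(\kappa)=n_-\big((\Lambda+D_\kappa)|_Y\big)$, where $n_-$ counts negative eigenvalues.

The key observation is that **for every $\kappa$, the weights $w_j$ are non-decreasing in the order (5).** By Lemma 6, in the basis $(\psi_j)_{j\in J}$,
$$C_0^{-1}\operatorname{diag}(w_j)\le D_\kappa\le C_0\operatorname{diag}(w_j).\tag{12}$$
There are finitely many orderings, so $C_0$ depends only on $\mathcal L$.

Put $w_\beta=w_j^2$ for a negative singleton $\beta=\{j\}$, and $w_\beta=w_iw_j$ for a pair $\beta=\{i,j\}$. For $s>0$, the corresponding block of $\Lambda+s\operatorname{diag}(w_j)$ has one negative eigenvalue if $s^2w_\beta<1$, and none otherwise. Positive and null singletons contribute none. Therefore
$$\#\{\beta:w_\beta<C_0^{-2}\}\le\mathcal N(\kappa)\le\#\{\beta:w_\beta<C_0^2\}.\tag{13}$$

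Blocks containing only odd modes have $w_\beta\ge\kappa^2$, so they do not contribute when $\kappa\ge C_0$. For the three rows of the table define, respectively,
$$\pi_\beta=(\kappa^2\ell_e)^2,\qquad\pi_\beta=\min(\kappa^3\ell_e,\ \kappa^4\ell_e\ell_{e'}),\qquad\pi_\beta=\max(\kappa^3\ell_e,\ \kappa^2\ell_e/\ell_{e'}).$$
With absolute constants,
$$w_{e^+}\asymp\min(\kappa,\kappa^2\ell_e),\qquad w_{e^-}\asymp\max(\kappa,\ell_e^{-1}).$$
Multiplying these relations gives, in all three cases,
$$c\min(\kappa^2,\pi_\beta)\le w_\beta\le C\pi_\beta.$$

Moreover, $\pi_\beta=1$ at $\kappa^2=\rho_\beta$, and $\pi_\beta/\kappa^2$ is non-decreasing in $\kappa$. So $\pi_\beta\le\kappa^2/\rho_\beta$ when $\kappa^2\le\rho_\beta$, and the reverse inequality holds when $\kappa^2\ge\rho_\beta$. By (13), there is $C_1$ such that for all $\kappa^2\ge C_1$,
$$\#\{\beta:\rho_\beta>C_1\kappa^2\}\le\mathcal N(\kappa)\le\#\{\beta:\rho_\beta>\kappa^2/C_1\}.$$

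Taking $\kappa^2=C_1\max(1,\rho_k)$ gives $\mathcal N(\kappa)<k$, which is the upper bound. If $\rho_k\ge2C_1^2$, taking $\kappa^2=\rho_k/(2C_1)$ gives $\mathcal N(\kappa)\ge k$, which is the lower bound. If $\rho_k<2C_1^2$, the lower bound is trivial. ∎

### Proof of Theorem 3(b)

The ordering is constant for small $t$. Put $\kappa=\theta t^{-\sigma}$ with $\theta>0$, and
$$\gamma_{e^+}=\min(\sigma,2\sigma-\alpha_e),\qquad\gamma_{e^-}=\max(\sigma,\alpha_e).$$
The numbers $\gamma_j$ are non-decreasing in $j$. We have $t^{\gamma_j}w_j\to\hat w_j(\theta)$, where
$$(\hat w_{e^+},\hat w_{e^-})=\begin{cases}(\theta,\ \theta),&\alpha_e<\sigma,\\ \big(\theta\tanh(\theta r_e/2),\ \theta\coth(\theta r_e/2)\big),&\alpha_e=\sigma,\\ (\theta^2r_e/2,\ 2/r_e),&\alpha_e>\sigma.\end{cases}$$

Use the basis $(t^{\gamma_j/2}\psi_j)_{j\in J}$. By triangularity, the matrix of $D_\kappa$ converges to
$$\widehat D(\theta)_{jl}=\sum_{i:\ \gamma_i=\gamma_j=\gamma_l}\hat w_i(\theta)\,(\psi_j)_i\,\overline{(\psi_l)_i}.$$
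A non-null block $\{i,j\}$ of $\Lambda$, with $i=j$ for singletons, is multiplied by $t^{(\gamma_i+\gamma_j)/2}$. Call it *large* if $\gamma_i+\gamma_j<0$ and *critical* if $\gamma_i+\gamma_j=0$.

Define $\Phi(\theta)$ by adding the critical blocks to $\widehat D(\theta)$ and deleting the rows and columns of the large blocks. Let $m_\sigma$ be the number of large blocks that are not positive singletons.

For small $t$, the principal submatrix of $\Lambda+D_\kappa$ on the large blocks has $m_\sigma$ negative eigenvalues, and its inverse tends to zero. All other entries stay bounded, so its Schur complement tends to $\Phi(\theta)$. Hence, if $\det\Phi(\theta)\ne0$, then for small $t$,
$$\mathcal N(\theta t^{-\sigma})=m_\sigma+n_-(\Phi(\theta)).$$

The matrix $\Phi$ is real-analytic and non-decreasing in $\theta$. It is also positive definite for large $\theta$. To see this, note that (12) gives $\widehat D\ge C_0^{-1}\operatorname{diag}(\hat w_j)$. Each critical block $\{i,j\}$ has an index, say $i$, with $\gamma_i\le0$. Then $\hat w_i$ has the form $\theta^2r_e/2$, so $\hat w_i\hat w_j\to\infty$ as $\theta\to\infty$.

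The zeros of $\det\Phi$ in $(0,\infty)$ are therefore isolated. Set
$$\theta_k=\sup\{\theta>0:\ m_\sigma+n_-(\Phi(\theta))\ge k\}.\tag{14}$$
Part (a) shows that this set is non-empty and bounded. Take $\theta$ outside the zero set. If $\theta<\theta_k$, then eventually $t^{2\sigma}\lambda_k<-\theta^2$. If $\theta>\theta_k$, then eventually $t^{2\sigma}\lambda_k\ge-\theta^2$. This proves (b). ∎

### The operator $A$ in terms of the pattern

**Lemma 7.** *Take an ordering in which the short edges come first, by non-decreasing length.*

*(a) The number of resonant blocks is $\dim X$. For $q=0$, the ordered eigenvalues of $-A$ are comparable to the ordered list containing $0$ for each resonant singleton and $\ell_{e'}/\ell_e$ for each resonant pair $\{e^+,e'^-\}$.*

*(b) The number $\nu$ counts the blocks that contain a short even mode and are neither resonant nor positive singletons.*

*Proof.* The short even modes form an initial segment $\mathcal I^+$ of (5). The short odd modes form a final segment $\mathcal I^-$. Boundary data with $\phi=0$ and $y=0$ have the form
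$$F=\sqrt2\sum_{E_0}a_ee^+,\qquad F'=\sqrt2\sum_{E_0}b_ee^-.$$
Let $(\psi^j)$ be the basis dual to $(\psi_j)$; each $\psi^j$ is a combination of modes $\ge j$. The data above are then exactly
$$F=\sum x_j\psi_j,\qquad F'=\sum x'_j\psi^j,$$
with $x$ supported in $\mathcal I^+$ and $x'$ supported in $\mathcal I^-$. Conditions (1) read:

* $x_j=0$ for $j\notin J$;
* $x'_j=x_j$, $x'_j=-x_j$ or $x_j'=0$ on a positive, negative or null singleton, respectively;
* $x'_i=x_j$ and $x'_j=x_i$ on a pair $\{i,j\}$.

So the free parameters of $R$ are the $x_i$ at the even modes of resonant blocks, and the $x'_j$ with $j\in\mathcal I^-\setminus J$. On a resonant pair $i<j$ we have $x'_j=x_i$. All other coordinates vanish. This gives the formula for $\dim X$.

Apply Lemma 6 on $\mathcal I^+$, and on $\mathcal I^-$ with its order reversed. We obtain
$$\sum\ell_e|a_e|^2\asymp\sum\ell_e|x_{e^+}|^2,\qquad\sum\ell_e|b_e|^2\asymp\sum\ell_e|x'_{e^-}|^2.$$
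Minimizing over the free $x'_j$ and applying the min–max principle proves (a).

For (b), the space $Y_0$ has the basis $(\psi_j)_{j\in J\cap\mathcal I^+}$. Each block meeting $\mathcal I^+$, other than a positive singleton, contributes exactly one non-positive eigenvalue to $\Lambda|_{Y_0}$. Subtracting the number of resonant blocks gives (b). ∎

## 5. Proof of Theorem 2

The $\nu$ blocks in Lemma 7(b) have rates at least $c\varepsilon^{-2/3}$, by the table. So Theorem 3(a) gives the first assertion. When all short lengths are equal, all the other rates are bounded. In that case $\lambda_{\nu+1}(H)$ stays bounded below as $\varepsilon\to0$.

**Choice of a real spectral parameter.** The form domain of $H_+$ contains the Dirichlet form domain with codimension at most $2|E_+|$. So $H_+$ has $O(1+\sqrt\lambda)$ eigenvalues below any $\lambda>0$. Hence there is a constant $z_1$ such that we can always choose
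$$z\in[T+Q+1,z_1]\quad\text{with}\quad\operatorname{dist}(z,\operatorname{spec}H_+)\ge1.$$
This choice depends only on $H_+$, and Theorem 1 applies to it.

Consider the compact self-adjoint operators
$$K=(z-H)^{-1},\qquad K_0=(z-H_+)^{-1}\oplus(-\mathcal R_A(z)).$$
Let $\mu_1\ge\mu_2\ge\cdots$ denote max–min values. Let $m$ and $m_0$ be the numbers of eigenvalues below $z$ of $H$ and $M$, respectively. Then
$$\mu_j(K)=\frac1{z-\lambda_{m+1-j}(H)}\ \ (j\le m),\qquad\mu_j(K_0)=\frac1{z-\lambda_{m_0+1-j}(M)}\ \ (j\le m_0),$$
and the remaining values are zero. By (3),
$$|\mu_j(K)-\mu_j(K_0)|\le C\varepsilon^{1/2}.\tag{15}$$

**The index shift.** Keep $H_+$ and the profiles $V_e$ fixed, and vary the short lengths in $(0,\varepsilon_0]^n$. After rescaling the edges, the form domain is fixed, and the form and the norm depend continuously on the lengths. So each $\lambda_k(H)$ is continuous. Since $z\notin\operatorname{spec}H$ throughout, $m$ is constant. The number $m_0$ is constant too, because $A\le Q<z$.

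To compute $m-m_0$, let all short lengths equal $\varepsilon$ and let $\varepsilon\to0$. The spectrum of $M$ is then independent of $\varepsilon$. Exactly $m-\nu$ of the values $\mu_j(K)$ stay away from zero, and the others tend to zero. By (15), $m-\nu=m_0$.

**The estimate.** Let $k$ be as in the theorem. Then $k\le m_0$, and we put $j=m_0+1-k$. The values $\mu_j(K)$ and $\mu:=\mu_j(K_0)$ correspond to $\lambda_{\nu+k}(H)$ and $\lambda_k(M)$. One of them is at least $(z_1+T)^{-1}$, so by (15) both are at least some $c>0$. Thus
$$|\lambda_{\nu+k}(H)-\lambda_k(M)|\le C|\mu_j(K)-\mu|.$$

In view of (15), it remains to show that $|\mu_j(K)-\mu|\le C\varepsilon/d_k$ when $d_k>0$. This is a quadratic perturbation bound of the kind in [LL], and we prove it directly.

The spectrum of one of the two summands of $K_0$, including the point $0$, has distance at least $2d$ from $\mu$. Here $d=c'd_k\le1$ for a suitable constant $c'>0$. Let $\Pi'$ be the projection onto the space of that summand. By (3) and the inequality $2C\varepsilon^{1/2}rs\le dr^2+C^2\varepsilon s^2/d$,
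$$K_0-d\Pi'-C'\varepsilon/d\ \le\ K\ \le\ K_0+d\Pi'+C'\varepsilon/d.$$
Shifting that summand by $\pm d$ moves no point of its spectrum to or across $\mu$. Hence $\mu_j(K_0\pm d\Pi')=\mu$. The max–min principle gives $|\mu_j(K)-\mu|\le C'\varepsilon/d$, and (4) follows. ∎

## 6. Proof of Theorem 4

Along an admissible sequence, the unitarily rescaled operator $H_+$ converges to $\widetilde H$ in the norm resolvent sense. This is the regular case with no vanishing edges; see [BLS, Thm 5.3 and Step 2 of the proof of Thm 5.5].

**(a)** By Theorem 1, statement 1 holds if and only if $\|\mathcal R_A(z)\|\to0$. If $X\ne\{0\}$, the largest eigenvalue of $A$ lies within $Q$ of $-\omega(\ell)$. If $X=\{0\}$, then $\mathcal R_A=0$ and $\omega=\infty$. Hence statements 1 and 3 are equivalent.

If statement 3 holds, the spectrum of $A$ leaves every bounded interval, and Theorem 2 gives statement 2.

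Suppose statement 3 fails. Along a subsequence, $A$ has an eigenvalue in a fixed interval $[-T+1,T-1]$, and we may choose $T$ with $\pm T\notin\operatorname{spec}\widetilde H$. By Theorem 2, $H$ eventually has more eigenvalues in $(-T,T)$ than $\widetilde H$ along this subsequence. So statement 2 fails.

Finally, $\omega(\ell)$ is the least eigenvalue of $-A$ for $q=0$. So statements 3 and 4 are equivalent by Lemma 7(a).

**(b)** Under (NR), $\omega\equiv\infty$. Otherwise fix $(a,b)\in R$ with $a\ne0$. Then
$$\omega(\ell)\le\frac{|b|^2}{|a|^2}\cdot\frac{\max_{E_0}\ell_e}{\min_{E_0}\ell_e},$$
which is bounded whenever the short lengths are comparable.

**(c)** For necessity, pass to a subsequence with constant ordering and use statement 4. For sufficiency, put $\ell_{e_i}=t^{n+1-i}$ for $i\le n$ and let $t\to0$. Lemma 7(a) gives $\omega\to\infty$.

**(d)** The subsequence exists by compactness. For each $i$, choose vectors $p\in R$ that vanish on $E^{i+1}\cup\dots\cup E^N$ and whose restrictions to $E^i$ form a basis of $R^i$. Taken over all $i$, these vectors form a basis of $R$.

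Define $\widehat S$ from $\hat\ell$ as $S$ was defined from $\ell$. For a vector $p$ chosen at level $i$,
$$\Big(\max_{e\in E^i}\ell_e\Big)^{-1/2}Sp\ \longrightarrow\ \widehat S\,(p|_{E^i}),$$
where the restriction is extended by zero. The limit vectors are linearly independent. So $P$ converges to the orthogonal projection onto $\bigoplus_i\widehat SR^i$.

By (11), $U\mathcal R_A(z)U^*$ depends continuously on $(P,\bar q)$. It therefore converges to the rescaled operator $\bigoplus_i\mathcal R_{A^i}(z)$. Theorem 1 completes the proof. ∎

## 7. Sharpness and examples

**The rates under (NR).** Take the Neumann Laplacian on $[0,1+\varepsilon]$, with short edge $[1,1+\varepsilon]$. Then $X=\{0\}$, $\nu=0$, and $H_+$ is the Neumann Laplacian on $[0,1]$.

The function $(H-z)^{-1}1=-1/z$ has norm $\varepsilon^{1/2}/|z|$ on the short edge. So the exponent $1/2$ in (3) cannot be improved. The second eigenvalues differ by $\pi^2-\pi^2(1+\varepsilon)^{-2}\asymp\varepsilon$, so (4) is sharp for $d_k=1$.

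**The rate when the two spectra meet.** Take short edges $1,2$ of length $\varepsilon$ and a long edge $3$ of length $1$. Let
$$\Lambda=0,\qquad Y=\{f_1(0)+f_2(0)=f_3(0)\},\qquad q=(1,-1,0).$$
Then $H_+$ is the Neumann Laplacian, $R=\{a_1=-a_2,\ b=0\}$, $A=0$ and $\nu=0$. Thus $\lambda_1(M)=0$ and $d_1=0$.

The edgewise constant functions $(1,-1,0)$ and $(\frac12,\frac12,1)$ lie in the form domain. They are orthogonal, with squared norms $2\varepsilon$ and $1+\varepsilon/2$. The form vanishes on each, and its mixed term is $\varepsilon$. Hence
$$\lambda_1(H)\le-\sqrt{\varepsilon/(2+\varepsilon)},$$
so (4) is also sharp for $d_k=0$.

**Convergence without (NR), and a continuum of escape rates.** The following is a variant of the "hyperbolic" example of [BLS]. Take short edges $1,2$ and one long edge. Let $q=0$, $Y=\mathbb C^6$ and
$$\langle\Lambda F,F\rangle=2\operatorname{Re}\big(F_{1^+}\overline{F_{2^-}}\big).$$
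Then $R=\{a_2=b_1=0,\ b_2=a_1\}$, so (NR) fails, and $A$ is multiplication by $-\ell_2/\ell_1$. By Theorem 4, convergence to $\widetilde H$ holds exactly when $\ell_1/\ell_2\to0$.

For $\ell_1=t$ and $\ell_2=t^\alpha$ with $0<\alpha<1$, Theorem 3 gives
$$-\lambda_1(H)\asymp t^{-\min(2/3,\ 1-\alpha)}.$$
Replacing the mode $2^-$ by $2^+$ in $\Lambda$ gives instead
$$-\lambda_1(H)\asymp t^{-\max(2/3,\ (1+\alpha)/2)}.$$
So with two short scales, every escape exponent in $(0,1)$ occurs.

**Half-lines.** The proof of Theorem 3 also allows half-line edges, with $\lambda_k$ read as min–max values. Each half-line supplies one mode of weight $\kappa$, placed between the even and odd modes in (5). A pair formed by this mode and $e^+$ has rate $\ell_e^{-2/3}$. For finite lengths $\varepsilon r_e$, the only unbounded rates are then $\varepsilon^{-1}$ and $\varepsilon^{-2/3}$, which recovers the dichotomy of [BBKR].
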